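\documentclass[a4paper,11pt]{amsart}

\usepackage{a4wide, amsmath, amssymb, amsthm, mathrsfs}
\usepackage[hyperfootnotes=false]{hyperref}

\allowdisplaybreaks[2]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Stochastic integrals as rough path lifts of least norm}
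\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the classical stochastic integrals are selected by deterministic minimization problems on the set of rough path lifts of a single trajectory. For It\^o processes with square integrable drift and $p$-integrable volatility, $p>2$, the weakly geometric lift of least $W^\alpha_p$-norm converges almost surely to the Stratonovich lift as $\alpha\uparrow1/2$. If the chain rule is not imposed and $p=4$, the limit is the It\^o lift. We also identify the limit for homogeneous costs which need not be convex. For elliptic diffusions, lifts whose areas have asymptotically least $q$-variation converge to the Stratonovich lift as $q\downarrow1$. A discrete form of this principle selects the canonical area of fractional Brownian motion for $1/4<H<1/2$. Below the regularity $1/2$, we characterize the minimal Sobolev lift on all levels as the unique solution of a nonlocal equation, and prove that it almost surely differs from the canonical lift of (fractional) Brownian motion.
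\end{abstract}

\maketitle

\section{Introduction}

Consider the differential equation
\begin{equation}\label{eq:rde}
 \mathrm{d}Y_t=V(Y_t)\dd X_t,\qquad t\in[0,1],
\end{equation}
with smooth vector fields and a continuous signal $X\colon[0,1]\to\R^d$. The classical solution map does not extend continuously to signals as irregular as Brownian trajectories. Lyons~\cite{Ly} restored continuity by replacing $X$ with a \emph{rough path lift}, which consists of $X$ and a choice of its iterated integrals up to a finite order. Different choices give different solutions of~\eqref{eq:rde}. For instance, It\^o and Stratonovich equations correspond to two lifts of the same trajectory. The theory is presented in~\cite{FV,FH}.

Lifts exist in abundance. Lyons and Victoir~\cite{LV} proved that every H\"older path has one, and further constructions were given in~\cite{Un,TZ,BZ}. All of them involve auxiliary choices, and Chevyrev and Ferrucci~\cite{CF} recently showed that no lift of all $1/2$-H\"older paths is both local and homogeneous. The lifts which matter in applications come instead from probability, as for semimartingales~\cite{CL} and fractional Brownian motion~\cite{CQ}. They can be computed from the trajectory once an approximation scheme has been prescribed, see for example~\cite{Ka}. For planar Brownian motion there is also a formula in terms of winding numbers~\cite{Sa}.

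Liu, Pr\"omel and Teichmann~\cite{LPT} proposed to single out lifts by optimization. They extended the Lyons--Victoir theorem to the Sobolev spaces $W^\alpha_p$ and showed that for $1/3<\alpha<1/2$ and $\alpha p>1$ each path has a unique lift of least Sobolev norm. They left its characterization open. They also exhibited a functional which is minimized by the Stratonovich lift of Brownian motion, namely the asymptotic distance to the lifted dyadic interpolations. That functional has the approximation scheme built into it. The question at the heart of their programme thus remained: is stochastic integration distinguished among all lifts simply by being as small as possible? We prove that it is, provided that size is measured at the threshold of Young integration.

Our first contribution concerns the regime below this threshold. For $\alpha<1/2$ with $1/\alpha\notin\N$, we characterize the minimal lift, on all levels, as the unique solution of a nonlocal equation of $p$-Laplace type. This equation remains uniquely solvable in the Besov space $B^\alpha_{p,\infty}$, where the Sobolev norm may be infinite, and its solution is the limit of the minimal lifts of lower regularity (Theorem~\ref{thm:balanced}). For Brownian and fractional Brownian motion, it is almost surely \emph{not} the canonical lift (Proposition~\ref{prop:different}).

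Our second contribution is that the picture changes as $\alpha\uparrow1/2$. For It\^o processes, the minimizers of
\[
 \iint_{0<s<t<1}\frac{|\YY_{s,t}|^{p/2}}{(t-s)^{1+\alpha p}}\dd s\dd t
\]
over all weakly geometric second levels $\YY$ converge almost surely, in rough path topology, to the iterated Stratonovich integral. If only Chen's relation is imposed and $p=4$, they converge to the iterated It\^o integral. Both facts are instances of Theorem~\ref{thm:sobolev}, which treats general homogeneous costs without any convexity assumption.

Our third contribution is a principle of the same kind for variation norms, which do not depend on the parametrization. For an elliptic diffusion, the least possible $q$-variation of the area diverges like $\log\frac1{q-1}$ as $q\downarrow1$. It is produced by rare fluctuations, and a smooth change of the lift does not affect it to leading order. Nevertheless, all asymptotic minimizers converge to the Stratonovich lift (Theorem~\ref{thm:variation}). The proof is modelled on a discrete problem which can be solved exactly: the optimal area is the midpoint between the largest and the smallest area of an inscribed polygon. This rule also recovers the canonical area of fractional Brownian motion for $1/4<H<1/2$ (Theorem~\ref{thm:fbm}).

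Several known ideas enter the proofs. The limit $\alpha\uparrow1/2$ is a counterpart, for the second level, of the limit of Bourgain, Brezis and Mironescu~\cite{BBM} and of its variational form due to Ponce~\cite{Po}. The average over scales which it produces appears in Z\"ahle's version~\cite{Za} of the Russo--Vallois integrals~\cite{RV}. Lemma~\ref{lem:lln} is related to the almost sure limit theorem of Aza\"is and Wschebor~\cite{AW} and to the Besov estimates for martingales in~\cite{FS}. The leading order of the variation of Brownian motion goes back to Taylor~\cite{Ta}; see~\cite{LL} for random walks and~\cite{FO} for L\'evy's area. Lemma~\ref{lem:taylor} is an estimate of this type. These works study a given path or a given lift, whereas our task is to control all competing lifts at once.

\smallskip
\noindent{\bf Organization of the paper:} Minimal Sobolev lifts below the threshold are characterized in Section~\ref{sec:minimal}. Section~\ref{sec:sobolev} treats the limit $\alpha\uparrow1/2$, and Section~\ref{sec:variation} treats variation norms. Section~\ref{sec:discussion} comments on the scope of the results.

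\subsection{Basic notation and function spaces}

We write $a\lesssim b$ if $a\le Cb$ for a constant $C$, and $[r]$ for the integer part of $r$. Spaces of vectors and tensors carry the Euclidean norm. Paths are continuous, intervals are compact, and partitions are finite. Let $\Delta:=\{(s,t):0\le s\le t\le1\}$. For a function $Z$ on $\Delta$ and $I=[s,t]$ we put $Z_I:=Z_{s,t}$. A path $f$ is identified with its increments $f_{s,t}:=f_t-f_s$, so that $Z+f$ is again a function on $\Delta$. For $q\ge1$ and $\theta\in(0,1)$ let
\begin{align*}
 N_q(Z,h)&:=\Big(\int_0^{1-h}|Z_{t,t+h}|^q\dd t\Big)^{1/q},
 & V_q(Z;J)&:=\sup_{P}\sum_{I\in P}|Z_I|^q,\\
 \|Z\|_{W^\theta_q}&:=\Big(\iint_\Delta\frac{|Z_{s,t}|^q}{(t-s)^{1+\theta q}}\dd s\dd t\Big)^{1/q},
 &\|Z\|_{B^\theta_q}&:=\sup_{0<h\le1}h^{-\theta}N_q(Z,h),
\end{align*}
where $P$ runs through the partitions of the interval $J$, and $V_q(Z):=V_q(Z;[0,1])$. Thus $B^\theta_q$ abbreviates $B^\theta_{q,\infty}$.

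For a path in a metric space we use these definitions with $Z_{s,t}$ the distance between its values at $s$ and $t$. In that case $N_q(Z,\cdot)$ is subadditive, and hence
\begin{equation}\label{eq:subadd}
 N_q(Z,nh)\le nN_q(Z,h)\quad(n\in\N),\qquad N_q(Z,h)\le\frac2h\int_0^hN_q(Z,u)\dd u.
\end{equation}
In particular $W^\theta_q\subset B^\theta_q\subset W^{\theta'}_q$ for $\theta'<\theta$. If $\theta q>1$, the Garsia--Rodemich--Rumsey inequality gives
\begin{equation}\label{eq:grr}
 \sup_{[s,t]\subset I}Z_{s,t}^q\lesssim|I|^{\theta q-1}\iint_{\Delta\cap I^2}\frac{Z_{s,t}^q}{(t-s)^{1+\theta q}}\dd s\dd t,
\end{equation}
with a constant which is locally bounded in $\theta$. Bounded subsets of $W^\theta_q$ are then equicontinuous and bounded in $1/\theta$-variation, see \cite[Corollaries~A.2 and~A.3]{FV}.

\section{Minimal lifts of Sobolev paths}\label{sec:minimal}

In this section $0<\alpha<1/2$, $1/\alpha\notin\N$ and $1/\alpha<p<\infty$.

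\subsection{Minimal and balanced lifts}

Let $\g_k\subset(\R^d)^{\otimes k}$ be the space of homogeneous Lie polynomials of degree $k$. In particular, $\g_2$ consists of the antisymmetric matrices. Let $G^n=\exp(\g_1\oplus\dots\oplus\g_n)$ be the free nilpotent group inside the truncated tensor algebra. Its Carnot--Carath\'eodory norm $\|g\|$ is subadditive and comparable to $\max_k|g^k|^{1/k}$, where $g^k$ is the $k$-th level of $g$ \cite[Chapter~7]{FV}. We equip $G^n$ with the associated left-invariant metric.

A \emph{step-$n$ lift} of $X$ is a path $\X\colon[0,1]\to G^n$ with $\X_0=1$ whose increments $\X_{s,t}=\X_s^{-1}\otimes\X_t$ satisfy $\X^1_{s,t}=X_{s,t}$. The subgroup $\exp(\g_k)$ is central in $G^k$. Therefore, if $Z$ is the top level of one step-$k$ extension of a given step-$(k-1)$ lift, the top levels of all such extensions are the functions $Z+f$ with $f$ a $\g_k$-valued path.

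We say that lifts $\X(n)$ converge to $\X$ \emph{in $r$-variation} if $V_{r/k}(\X(n)^k-\X^k)\to0$ for every level $k$. By interpolation, this follows from uniform convergence together with a uniform bound in $W^\gamma_p$ for some $\gamma>\max(1/r,1/p)$.

Let $2\le k<1/\alpha$. By \cite[Lemma~2.3]{LPT}, every step-$(k-1)$ lift in $W^\alpha_p$ has a step-$k$ extension in $W^\alpha_p$. By~\eqref{eq:grr}, the top levels of these extensions form a closed affine subspace of $L^{p/k}(\Delta,(t-s)^{-1-\alpha p}\dd s\dd t)$. Since $p/k>1$, exactly one of them has least norm.

\begin{definition}
The \emph{minimal lift} of $X\in W^\alpha_p$ is the step-$[1/\alpha]$ lift obtained by minimizing $\|\X^k\|_{W^{k\alpha}_{p/k}}$ successively for $k=2,\dots,[1/\alpha]$.
\end{definition}

For $\alpha>1/3$ this is the lift of \cite[Proposition~3.7]{LPT}. Put $j_q(z):=|z|^{q-2}z$, with $j_q(0):=0$.

\begin{definition}
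A step-$[1/\alpha]$ lift $\X$ is \emph{balanced} if $\|\X\|_{B^\alpha_p}<\infty$ and
\begin{equation}\label{eq:EL}
 \iint_\Delta\frac{\langle j_{p/k}(\X^k_{s,t}),\varphi_{s,t}\rangle}{(t-s)^{1+\alpha p}}\dd s\dd t=0
\end{equation}
for $k=2,\dots,[1/\alpha]$ and all Lipschitz paths $\varphi\colon[0,1]\to\g_k$.
\end{definition}

The integral converges absolutely, since by H\"older's inequality the pairs with $t-s=h$ contribute $O(h^{-k\alpha})$.

\subsection{Characterization of the minimal lift}

\begin{theorem}\label{thm:balanced}
Every path $X\in B^\alpha_p$ has exactly one balanced lift $\cL_{\alpha,p}(X)$. It has the following properties.
\begin{enumerate}
\item $\|\cL_{\alpha,p}(X)\|_{B^\alpha_p}\lesssim\|X\|_{B^\alpha_p}$, with a constant which is locally bounded in $\alpha$.
\item If $X\in W^\alpha_p$, then $\cL_{\alpha,p}(X)$ is the minimal lift of $X$.
\item As $\beta\uparrow\alpha$, the minimal lifts $\cL_{\beta,p}(X)$ converge to $\cL_{\alpha,p}(X)$ in $r$-variation for every $r>1/\alpha$.
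\end{enumerate}
\end{theorem}

\begin{remark}
For $p=4$ the equation on the second level is linear. Write the area in the $(i,j)$-plane as $a_{s,t}-\frac12(X^i_sX^j_t-X^j_sX^i_t)$, so that the path $a$ stands for $\frac12\int(X^i\dd X^j-X^j\dd X^i)$. Let $\mathscr D$ be the fractional Laplacian on $[0,1]$ associated with the form $\|\cdot\|^2_{W^{2\alpha}_2}$. Then~\eqref{eq:EL} with $k=2$ is a weak form of
\[
 \mathscr Da=\tfrac12\big(X^i\,\mathscr DX^j-X^j\,\mathscr DX^i\big).
\]
The classical area of a smooth path satisfies this equation with the second derivative in place of~$\mathscr D$.
\end{remark}

We prepare the proof with two lemmas. The first is the construction of Lyons and Victoir~\cite{LV} in the Besov setting of \cite[Section~4]{LPT}. We include it because we need control of the constant.

\begin{lemma}\label{lem:LV}
Let $2\le k<1/\alpha$ and let $\X$ be a step-$(k-1)$ lift with $K:=\|\X\|_{B^\alpha_p}<\infty$. Then $\X$ has a step-$k$ extension $\tilde\X$ with $\|\tilde\X\|_{B^\alpha_p}\lesssim K$, locally uniformly in $\alpha\in(1/p,1/k)$.
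\end{lemma}

\begin{proof}
Let $\mathcal D_n$ be the set of dyadic intervals of length $2^{-n}$, and let $o_I$ be the diameter of $\X(I)$. Summing~\eqref{eq:grr} with $q=p$ and $\theta=(\alpha+1/p)/2$ gives $2^{-n}\sum_{I\in\mathcal D_n}o_I^p\lesssim K^p2^{-n\alpha p}$.

Let $\iota=\exp\circ\log\colon G^{k-1}\to G^k$. If $I',I''$ are the halves of a dyadic interval $I$, then $\iota(\X_{I'})\otimes\iota(\X_{I''})=\iota(\X_I)\otimes\exp(R_I)$ with $R_I\in\g_k$ and $|R_I|\lesssim o_I^k$. Define
\[
 z_{[0,1]}:=0,\qquad z_{I'}=z_{I''}:=\tfrac12(z_I-R_I),\qquad\tilde\X_I:=\iota(\X_I)\otimes\exp(z_I).
\]
These increments are multiplicative, so they define $\tilde\X$ at dyadic times. The numbers $a_n:=(2^{-n}\sum_{I\in\mathcal D_n}|z_I|^{p/k})^{k/p}$ satisfy $a_{n+1}\le a_n/2+CK^k2^{-nk\alpha}$. As $k\alpha<1$, this gives $a_n\lesssim K^k2^{-nk\alpha}$.

Let $\phi_n$ be the right-continuous step function which equals $\|\tilde\X_I\|$ inside $I\in\mathcal D_n$ and vanishes outside $[0,1)$. We have shown that $\|\phi_n\|_{L^p}\lesssim K2^{-n\alpha}$, and hence $\|\phi_n\|_\infty\lesssim K2^{-n(\alpha-1/p)}$. Approximating $s$ and $t$ from the left along the dyadic grids yields
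\[
 \|\tilde\X_{s,t}\|\le\phi_m(s)+\sum_{n>m}\big(\phi_n(s-2^{-n})+\phi_n(t-2^{-n})\big)\qquad\text{if }0\le t-s\le2^{-m}.
\]
So $\tilde\X$ extends continuously to $[0,1]$, and the same chaining gives this inequality at all times. Taking $L^p$-norms completes the proof.
\end{proof}

The second lemma is a Caccioppoli-type estimate, in which the cut-off acts on the scale instead of the position. Fix $\theta\in(0,1)$ and $q>1$, and put $q':=q/(q-1)$ and $\kappa(x):=\min(x^{1-\theta},x^{-\theta})$. For a path $f$ let
\[
 g(h):=h^{-\theta}N_q(f,h),\qquad\bar g(r):=\Big(\int_0^r\Big(\frac ur\Big)^{1+\theta q}g(u)^q\frac{\mathrm du}{u}\Big)^{1/q}.
\]
By~\eqref{eq:subadd} and Jensen's inequality, $g\le2\bar g$.

\begin{lemma}\label{lem:flux}
Let $Y\colon\Delta\to(\R^d)^{\otimes k}$ be continuous and suppose that $y(h):=h^{-\theta(q-1)}N_{q'}(Y,h)$ is bounded. Suppose also that $\iint_\Delta\langle Y_{s,t},\varphi_{s,t}\rangle(t-s)^{-1-\theta q}\dd s\dd t=0$ for all $\g_k$-valued Lipschitz paths $\varphi$. For a $\g_k$-valued $f\in B^\theta_q$ put $D(h):=h^{-\theta q}\int_0^{1-h}\langle Y_{t,t+h},f_{t,t+h}\rangle\dd t$. Then
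\[
 \Big|\int_r^1D(h)\frac{\mathrm dh}h\Big|\le4\,\bar g(r)\int_0^1\kappa(h/r)\,y(h)\frac{\mathrm dh}h,\qquad0<r<1.
\]
\end{lemma}

\begin{proof}
Take $\varphi_t:=\frac1r\int_0^rf_{(1-r)t+u}\dd u$. Then
\[
 \|\varphi'\|_{L^q}\le\frac{N_q(f,r)}r\le2r^{\theta-1}\bar g(r),\qquad
 \|f-\varphi\|_{L^q}^q\le\frac2r\int_0^rN_q(f,u)^q\dd u=2r^{\theta q}\bar g(r)^q.
\]
Using the first bound for $h\le r$ and the second for $h>r$, we get
\[
 h^{-\theta}N_q(\one_{\{h>r\}}f-\varphi,h)\le4\kappa(h/r)\bar g(r).
\]
Now subtract the vanishing pairing of $Y$ with $\varphi$ from $\int_r^1D\dd h/h$, and apply H\"older's inequality in $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
When discussing level $k$ we write $\theta=k\alpha$ and $q=p/k$.

\emph{Step 1: every balanced lift satisfies (1).} We use induction on the level. Let $Z=\X^k$. By Lemma~\ref{lem:LV} and the induction hypothesis, $Z=Z^0+f$ with $K:=\|Z^0\|_{B^\theta_q}\lesssim\|X\|^k_{B^\alpha_p}$ and $f\in B^\theta_q$. Put $e(h):=h^{-\theta}N_q(Z,h)$. Lemma~\ref{lem:flux} applies to $Y=j_q(Z)$, and
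\[
 y=e^{q-1},\qquad D\ge e^q-Ke^{q-1},\qquad|g-e|\le K.
\]
Fix $h_0\in(0,1]$ and $0<\eta\le\frac12\min(\theta,1-\theta)$. Let $w(h):=\min(h/h_0,h_0/h)^\eta$, and let $\|\cdot\|_w$ be the norm of $L^q((0,1),w\dd h/h)$. We have $|w'(r)|=\eta w(r)/r$ and $w(r)\le w(h)\max(r/h,h/r)^\eta$. The latter bound and Fubini's theorem give $\|\bar g\|_w\le\|g\|_w$. Consequently,
\begin{align*}
 \int_0^1wD\frac{\mathrm dh}h=\int_0^1w'(r)\int_r^1D\frac{\mathrm dh}h\dd r
 &\le4\eta\iint w(r)\kappa(h/r)\,\bar g(r)\,e(h)^{q-1}\frac{\mathrm dh}h\frac{\mathrm dr}r\\
 &\le C\eta\|g\|_w\|e\|_w^{q-1}
\end{align*}
by H\"older's inequality. Here $C$ depends only on $\theta$ and is locally bounded in it. Since $e$ is bounded, all these norms are finite, and
\[
 \|e\|_w\le\|K\|_w+C\eta\big(\|e\|_w+\|K\|_w\big).
\]
Choose $\eta$ with $C\eta\le1/2$. Then $\|g\|_w\le4\|K\|_w\le4K(2/\eta)^{1/q}$. Finally $g(h_0)\le2\bar g(h_0)\le2\|g\|_w$, so that $e(h_0)\lesssim K$ uniformly in $h_0$.

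\emph{Step 2: uniqueness.} Suppose that two balanced lifts agree below level $k$ and have $k$-th levels $Z$ and $Z+f$. Apply Lemma~\ref{lem:flux} to $Y=j_q(Z+f)-j_q(Z)$. We have
\[
 \langle j_q(a)-j_q(b),a-b\rangle\gtrsim|a-b|^2(|a|+|b|)^{q-2}.
\]
Together with H\"older's inequality in the case $q<2$, this gives $D\gtrsim g^{\max(q,2)}$, with a constant depending on the norms of the two lifts. The lemma therefore yields
\[
 \int_r^1g^{\max(q,2)}\frac{\mathrm dh}h\lesssim\bar g(r).
\]
The right-hand side is bounded, so the integral over $(0,1)$ is finite. By Jensen's inequality, this forces $\bar g(r)\to0$ as $r\to0$. Using the display once more, we obtain $g=0$.

\emph{Step 3: existence, (2) and (3).} A minimal lift is balanced, because~\eqref{eq:EL} is its Euler--Lagrange equation and $W^\alpha_p\subset B^\alpha_p$. This proves (2).

Now let $X\in B^\alpha_p$. For $\beta<\alpha$ close to $\alpha$, Step~1 bounds $\|\cL_{\beta,p}(X)\|_{B^\beta_p}$ uniformly in $\beta$. Thus these lifts are equicontinuous, and for each $\gamma<\alpha$ they are eventually bounded in $W^\gamma_p$. Any uniform limit point as $\beta\uparrow\alpha$ is a lift of $X$ in $B^\alpha_p$. In~\eqref{eq:EL}, the contribution of the pairs with $t-s=h$ converges for each $h$ and is bounded by $Ch^{-k\alpha}$. Hence the limit point is balanced, and Step~2 shows that the whole family converges.
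\end{proof}

\subsection{Example: fractional Brownian motion}

Let $X$ be a $d$-dimensional fractional Brownian motion with Hurst index $H$. Almost surely $X\in B^H_p$~\cite{CKR}. So if $1/p<H<1/2$ and $1/H\notin\N$, the minimal lifts converge to $\cL_{H,p}(X)$ as $\alpha\uparrow H$, even when $H<1/4$.

For $H>1/4$ there is also the canonical lift, which is the limit of the lifted dyadic interpolations. Its second level $\XX$ is $2\gamma$-H\"older for every $\gamma<H$, see \cite{CQ} and \cite[Chapter~15]{FV}. For $H=1/2$ it is the Stratonovich lift.

\begin{proposition}\label{prop:different}
Let $d\ge2$, $1/4<H\le1/2$ and $\alpha\le H$. Almost surely, the second level of $\cL_{\alpha,p}(X)$ is different from $\XX$.
\end{proposition}

\begin{proof}
Let $q=p/2$, and let $G(\XX)$ be the antisymmetric part of $\iint_\Delta j_q(\XX_{s,t})(t-s)^{-\alpha p}\dd s\dd t$. By~\eqref{eq:EL} with linear $\varphi$, it suffices to show that $G(\XX)\ne0$ almost surely. Since $\alpha\le H$ and $\alpha<1/2$, we can fix $\gamma\in(0,H)$ with $2\gamma(q-1)-\alpha p>-1$.

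Take a nonzero $\phi\in C_c^\infty(0,1)$ and put $\ell^r_t:=r^H\phi((t-\frac12)/r)e_1$ for $r<1/4$. The canonical second level of $X+\ell^r$ is
\[
 \XX^r_{s,t}=\XX_{s,t}+\int_s^t\big(\ell^r_{s,u}\otimes\mathrm dX_u+X_{s,u}\otimes\mathrm d\ell^r_u+\ell^r_{s,u}\otimes\mathrm d\ell^r_u\big).
\]
The total variation of $\ell^r$ on $[s,t]$ is $O(r^{H-\gamma}(t-s)^\gamma)$. Hence $|\XX^r_{s,t}-\XX_{s,t}|\lesssim r^{H-\gamma}(t-s)^{2\gamma}$, with a random constant. It follows that the pairs with $s$ or $t$ in $[\frac12,\frac12+r]$ contribute $o(r)$ to $G(\XX^r)-G(\XX)$.

If $s<\frac12$ and $t>\frac12+r$, then $\XX^r_{s,t}-\XX_{s,t}$ equals the antisymmetric matrix $c_r:=\int(\ell^r\otimes\mathrm dX-\mathrm dX\otimes\ell^r)$. The law of $r^{-2H}c_r$ does not depend on $r$ and has no atom at zero. All other pairs contribute nothing. The map $j_q$ is monotone, its derivative is positive definite away from zero, and $\XX_{s,t}\neq0$ near $(s,t)=(0,1)$. Therefore, for a random $c>0$,
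\[
 \langle G(\XX^r)-G(\XX),c_r\rangle\ge c|c_r|^2-o(r)|c_r|\qquad\text{as }r\to0.
\]
Since $2H\le1$, the right-hand side is positive with probability tending to one.

Let $\mathcal M$ be the Borel set of paths whose canonical second level exists, is $2\gamma$-H\"older and is a zero of $G$. We have shown that $\P(X\in\mathcal M,\,X+\ell^r\in\mathcal M)\to0$. By scaling, the Cameron--Martin norms of $\ell^r$ are bounded, so the laws of $X+\ell^r$ have densities which are bounded in $L^2$. Approximating $\one_{\mathcal M}$ in $L^2$ by bounded continuous functions, and using $\|\ell^r\|_\infty\to0$, we obtain $\one_{\mathcal M}(X+\ell^r)\to\one_{\mathcal M}(X)$ in $L^1$. Hence $\P(X\in\mathcal M)=0$.
\end{proof}

\section{Optimal extension at the critical Sobolev regularity}\label{sec:sobolev}

Let $p>2$ and $q:=p/2$. Let $W$ be an $e$-dimensional Brownian motion with respect to a filtration $(\mathcal F_t)$ satisfying the usual conditions. We consider
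\begin{equation}\label{eq:ito}
 X_t=X_0+\int_0^tb_u\dd u+\int_0^t\sigma_u\dd W_u,\qquad\int_0^1\big(|b_u|^2+|\sigma_u|^p\big)\dd u<\infty\ \text{ a.s.},
\end{equation}
with progressively measurable coefficients. No continuity or non-degeneracy of $\sigma$ is assumed. Let $\XX$ and $\WW$ be the iterated Stratonovich integrals of $X$ and $W$.

\subsection{Convergence of optimal lifts}

Let $E$ be either $\g_2$ or $\R^{d\times d}$. The \emph{admissible set} $\mathcal A$ consists of all $\XX+f$ with $f$ an $E$-valued path. For $E=\g_2$ these are the second levels of all step-$2$ lifts of $X$. For $E=\R^{d\times d}$ they are all continuous solutions of Chen's relation $\YY_{s,t}=\YY_{s,u}+\YY_{u,t}+X_{s,u}\otimes X_{u,t}$. In both cases $\mathcal A$ depends only on the trajectory of $X$.

A \emph{cost} is a continuous function $\Phi\colon\R^d\times\R^{d\times d}\to[0,\infty)$ such that $\Phi(\lambda x,\lambda^2y)=\lambda^p\Phi(x,y)$ for $\lambda>0$ and $\Phi(0,y)>0$ for $y\ne0$. By homogeneity and compactness,
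\begin{equation}\label{eq:growth}
 |y|^q\lesssim\Phi(x,y)+|x|^p,\qquad\Phi(x,y)\lesssim\Psi(x,y):=|x|^p+|y|^q.
\end{equation}
Our selection criterion is
\[
 F_\alpha(\YY):=\eps\iint_\Delta\frac{\Phi(X_{s,t},\YY_{s,t})}{(t-s)^{1+\alpha p}}\dd s\dd t,\qquad\eps:=(\tfrac12-\alpha)p.
\]
The factor $\eps$ does not affect the minimizers. For a matrix $\sigma\in\R^{d\times e}$, let $\mu_\sigma$ be the law of $(\sigma W_1,\sigma\WW_{0,1}\sigma^\top)$, and put $\bar\Phi(\sigma,c):=\int\Phi(x,y+c)\,\mu_\sigma(\mathrm dx,\mathrm dy)$.

\begin{theorem}\label{thm:sobolev}
Let $\Phi$ be a cost such that, for each $\sigma$, the function $\bar\Phi(\sigma,\cdot)$ has a unique minimizer $c(\sigma)$ in $E$. Put $\XX^*_{s,t}:=\XX_{s,t}+\int_s^tc(\sigma_u)\dd u$. Then the following holds almost surely.
\begin{enumerate}
\item As $\alpha\uparrow1/2$, both $\inf_{\mathcal A}F_\alpha$ and $F_\alpha(\XX^*)$ converge to $F^*:=\int_0^1\bar\Phi(\sigma_t,c(\sigma_t))\dd t$.
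\item If $\alpha_n\uparrow1/2$ and $\YY^n\in\mathcal A$ satisfy $F_{\alpha_n}(\YY^n)-\inf_{\mathcal A}F_{\alpha_n}\to0$, then $V_{r/2}(\YY^n-\XX^*)\to0$ for every $r>2$.
\item $\XX^*$ is the unique minimizer of $\liminf_{\alpha\uparrow1/2}F_\alpha$ in $\mathcal A$.
\end{enumerate}
\end{theorem}

The competitors may depend on the whole trajectory and on $\alpha$. The proof shows that they still cannot adapt to the noise: on most scales their slope is almost constant over many consecutive increments, whereas the increments of $X$ obey a law of large numbers.

To formulate this, let $\nu_\eps(\mathrm dh):=\eps h^{\eps-1}\dd h$, a probability measure on $(0,1)$. Put $m_\eps(\mathrm dt,\mathrm dh):=\one_{\{0\le t\le1-h\}}\dd t\,\nu_\eps(\mathrm dh)$ and
\[
 \xi(t,h):=\big(h^{-1/2}X_{t,t+h},\,h^{-1}\XX_{t,t+h}\big),\qquad v(t,h):=h^{-1}f_{t,t+h}.
\]
Then
\begin{equation}\label{eq:rescaled}
 F_\alpha(\XX+f)=\int\Phi\big(\xi+(0,v)\big)\dd m_\eps.
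\end{equation}
For $2^{-k-1}<\eps\le2^{-k}$ let $n=n(\eps):=2^k$ and $\Delta_\eps:=\{(t,h):t+nh\le1\}$. Note that $n^\eps\to1$ and
\begin{equation}\label{eq:nh}
 \int\min(1,nh)\,\nu_\eps(\mathrm dh)\le\eps(1+\log n)\to0\qquad\text{as }\eps\to0.
\end{equation}

\begin{lemma}\label{lem:lln}
Let $\psi$ be bounded and Lipschitz. Almost surely, as $\eps\to0$,
\begin{gather}
 \int_{\Delta_\eps}\Big|\frac1n\sum_{i=0}^{n-1}\psi(\xi(t+ih,h))-\mu_{\sigma_t}(\psi)\Big|\dd m_\eps\to0,\label{eq:lln1}\\
 \int\Psi(\xi)\dd m_\eps\to\int_0^1\mu_{\sigma_t}(\Psi)\dd t.\label{eq:lln2}
\end{gather}
\end{lemma}

\begin{proof}
Write $\E_t$ for (a jointly measurable version of) the conditional expectation given $\mathcal F_t$.

\emph{Step 1.} Let $Y(t,h)$ be jointly measurable and $\mathcal F_{t+h}$-measurable, with $\E\iint Y^2\dd t\dd h<\infty$. We claim that
\begin{equation}\label{eq:compensate}
 \int(Y-\E_tY)\dd m_\eps\to0\qquad\text{almost surely.}
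\end{equation}
Let $D_h:=\int_0^{1-h}(Y-\E_tY)\dd t$. The integrands at times more than $h$ apart are orthogonal, so $\E D_h^2\le2h\int\E Y^2\dd t$. Hence $\int_0^1D_h^2\dd h/h$ is almost surely finite. The claim follows from $(\int D_h\dd\nu_\eps)^2\le\eps\int_0^1D_h^2\dd h/h$.

\emph{Step 2.} Suppose that $b=0$ and that $\sigma$ is elementary, that is, bounded, adapted and constant between the points of a deterministic partition. If $[t,t+nh]$ contains none of these points, then, given $\mathcal F_t$, the variables $\xi(t+ih,h)$, $0\le i<n$, are independent with law $\mu_{\sigma_t}$. For $2^{-k-1}<\eps\le2^{-k}$ we have $\nu_\eps\le2\nu_{2^{-k-1}}$. So the supremum of the integral in~\eqref{eq:lln1} over these $\eps$ has expectation $O(2^{-k/2}+k2^{-k})$, by the computation in~\eqref{eq:nh}. This is summable in $k$, which proves~\eqref{eq:lln1}. Moreover, $\E_t\Psi(\xi(t,h))$ is bounded, and it equals $\mu_{\sigma_t}(\Psi)$ unless $[t,t+h]$ contains a partition point. Thus~\eqref{eq:lln2} follows from~\eqref{eq:compensate}.

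\emph{Step 3.} In general we may assume, by stopping, that the integral in the condition of~\eqref{eq:ito} is bounded by a constant. Let $\tilde\sigma$ be elementary, let $\tilde\xi$ be associated with $\tilde X=\int\tilde\sigma\dd W$, and put
\[
 S^2:=\frac1h\int_t^{t+h}(|\sigma|^2+|\tilde\sigma|^2)+\int_t^{t+h}|b|^2,\qquad
 \tilde S^2:=\frac1h\int_t^{t+h}|\sigma-\tilde\sigma|^2+\int_t^{t+h}|b|^2.
\]
Note that $\tilde S\lesssim S$. The difference of the second levels is the sum of the iterated integrals of the pairs $(X-\tilde X,X)$ and $(\tilde X,X-\tilde X)$. The Burkholder--Davis--Gundy and Cauchy--Schwarz inequalities therefore give
\[
 \E_t\Psi(\xi-\tilde\xi)\lesssim(\E_tS^p)^{1/2}(\E_t\tilde S^p)^{1/2},\qquad\E\big[\Psi(\xi-\tilde\xi)^2\big]\lesssim\E S^{2p}.
\]
If $0\le a\in L^q$ has maximal function $a^*$, then $\frac1h\int_t^{t+h}a\le\min(a^*(t),h^{-1/q}\|a\|_{L^q})$. Integrating first in $h$, we find
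\[
 \iint\Big(\frac1h\int_t^{t+h}a\Big)^{2q}\dd h\dd t\le2\|a\|_{L^q}^q\|a^*\|_{L^q}^q\lesssim\|a\|_{L^q}^{2q}.
\]
Thus $\E\iint S^{2p}\dd t\dd h<\infty$, and~\eqref{eq:compensate} applies to $\Psi(\xi-\tilde\xi)$, to $S^p$ and to $\tilde S^p$. Almost surely, it follows that
\[
 \limsup_{\eps\to0}\int\Psi(\xi-\tilde\xi)\dd m_\eps\lesssim\big(\|\sigma\|_{L^p}+\|\tilde\sigma\|_{L^p}\big)^{q}\,\|\sigma-\tilde\sigma\|_{L^p}^{q},
\]
with a constant independent of $\tilde\sigma$. Let $\tilde\sigma$ run through a sequence which converges to $\sigma$ in $L^p(0,1)$ almost surely. The functions $\sigma\mapsto\mu_\sigma(\psi)$ and $\sigma\mapsto\mu_\sigma(\Psi)$ are continuous and $O(1+|\sigma|^p)$. Hence both assertions pass from $\tilde\xi$ to $\xi$.
\end{proof}

From now on we fix a sample for which~\eqref{eq:lln2} holds, and for which~\eqref{eq:lln1} holds for all $\psi$ in a countable, uniformly dense set of compactly supported Lipschitz functions. The rest of the argument is deterministic.

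\begin{lemma}\label{lem:young}
Let $\eps\to0$ along a sequence. Let $f^\eps$ be $E$-valued paths starting at zero, with difference quotients $v$, such that $Q_\eps:=\int|v|^q\dd m_\eps$ is bounded.
\begin{enumerate}
\item The norms $\|f^\eps\|_{B^{2\alpha}_q}$ are bounded for $\eps\le1/2$.
\item Along a subsequence, $f^\eps$ converges uniformly to a path $f$, and the image of $m_\eps$ under $(t,\sigma_t,v,\xi)$ converges weakly to the law $\Theta$ of a random vector $(\tau,\sigma_\tau,\mathsf v,\mathsf x)$ with $\tau$ uniform on $[0,1]$. Given $(\tau,\mathsf v)$, the law of $\mathsf x$ is $\mu_{\sigma_\tau}$. Moreover, $f_t=\int\one_{\{\tau\le t\}}\mathsf v\dd\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\bar N(h):=N_q(f^\eps,h)/h$. Given $r\le h$, choose an integer $i$ with $h/i\in[r/2,r]$. By~\eqref{eq:subadd} we have $\bar N(h)\le\bar N(h/i)\le\frac4r\int_0^r\bar N$. Raise this to the power $q$, apply Jensen's inequality, and integrate over $r\in(0,h)$ against $\nu_\eps$. The result is $h^\eps\bar N(h)^q\le4^qQ_\eps/(1-\eps)$. This is the claim, since $1-\eps/q=2\alpha$.

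(2) The paths are equicontinuous by (1). The image measures are tight by~\eqref{eq:lln2} and the bound on $Q_\eps$, and their masses tend to one. Pass to a subsequence along which both converge. Equicontinuity gives $\int\one_{\{t\le s\}}v\dd m_\eps=f^\eps_s+o(1)$. Since $q>1$, the functions $v$ are uniformly integrable, and the formula for $f$ follows.

It remains to identify the conditional law. Let
\[
 R(a,b):=|a|^q-|b|^q-q\langle j_q(b),a-b\rangle\ge0.
\]
The quotient $v(t,nh)$ is the mean of the $v(t+ih,h)$, $0\le i<n$. Also $\int_{\Delta_\eps}|v(t,nh)|^q\dd m_\eps=n^{-\eps}Q_\eps$, by a change of variables. Hence
\[
 \int_{\Delta_\eps}\frac1n\sum_{i=0}^{n-1}R\big(v(t+ih,h),v(t,nh)\big)\dd m_\eps\le(1-n^{-\eps})Q_\eps\to0.
\]
By strict convexity, $R(a,b)$ is bounded away from zero when $b$ is bounded and $|a-b|$ is bounded away from zero. Large values of $v(t,nh)$ are controlled by Markov's inequality. Therefore
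\begin{equation}\label{eq:flat}
 \int_{\Delta_\eps}\frac1n\sum_{i=0}^{n-1}\min\big(1,|v(t+ih,h)-v(t,nh)|\big)\dd m_\eps\to0.
\end{equation}

Let $\chi$ be continuous with compact support, and let $\psi$ belong to our countable set. Up to errors which tend to zero,
\begin{align*}
 \int\chi(t,\sigma_t,v)\psi(\xi)\dd m_\eps
 &=\int_{\Delta_\eps}\frac1n\sum_i\chi\big(t+ih,\sigma_{t+ih},v(t+ih,h)\big)\psi(\xi(t+ih,h))\dd m_\eps\\
 &=\int_{\Delta_\eps}\chi\big(t,\sigma_t,v(t,nh)\big)\frac1n\sum_i\psi(\xi(t+ih,h))\dd m_\eps\\
 &=\int_{\Delta_\eps}\chi\big(t,\sigma_t,v(t,nh)\big)\mu_{\sigma_t}(\psi)\dd m_\eps
 =\int\chi(t,\sigma_t,v)\mu_{\sigma_t}(\psi)\dd m_\eps.
\end{align*}
The first equality uses~\eqref{eq:nh}. The second uses~\eqref{eq:nh}, \eqref{eq:flat} and the continuity of translations in $L^1$. The third is~\eqref{eq:lln1}. The last is obtained from the first two with $\chi\mu_\sigma(\psi)$ and $1$ in place of $\chi$ and $\psi$. Passing to the limit proves the assertion.
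\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sobolev}]
By~\eqref{eq:growth} we have $|c(\sigma)|\lesssim|\sigma|^2$. The function $c$ is continuous, because $\bar\Phi$ is continuous and the minimizer is unique. Let $f^*:=\int_0^\cdot c(\sigma_u)\dd u$. Its difference quotients converge to $c(\sigma_\cdot)$ in $L^q$. So Lemma~\ref{lem:young}, applied to the constant sequence $f^*$, gives $\mathsf v=c(\sigma_\tau)$. By~\eqref{eq:lln2}, the integrals of $\Psi(\xi)+|v|^q$ converge to the corresponding integral under $\Theta$. A multiple of this function dominates the integrand in~\eqref{eq:rescaled}. Hence $F_\alpha(\XX^*)\to F^*$.

Next let $F_\alpha(\XX+f^\eps)$ be bounded along a sequence. Then $Q_\eps$ is bounded, by~\eqref{eq:growth} and~\eqref{eq:lln2}. Since $\Phi$ is continuous and nonnegative, along any subsequence as in Lemma~\ref{lem:young} we have
\[
 \liminf F_\alpha(\XX+f^\eps)\ge\int\Phi\big(\mathsf x+(0,\mathsf v)\big)\dd\Theta=\int\bar\Phi(\sigma_\tau,\mathsf v)\dd\Theta\ge F^*.
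\]
This proves (1). For asymptotic minimizers equality holds, which forces $\mathsf v=c(\sigma_\tau)$ and thus $f=f^*$. Hence $f^\eps\to f^*$ uniformly. By Lemma~\ref{lem:young}(1), the $f^\eps$ are eventually bounded in $1/\theta$-variation for every $\theta<1$, and (2) follows by interpolation. Finally, (3) follows from (1) and from (2) applied to constant sequences.
\end{proof}

\subsection{Examples: Stratonovich and It\^o integration}

By~\eqref{eq:lln2}, the process~\eqref{eq:ito} almost surely belongs to $W^\alpha_p$ for all $\alpha<1/2$.

\begin{corollary}\label{cor:main}
Let $X$ satisfy~\eqref{eq:ito}. Almost surely, the following limits hold in $r$-variation for every $r>2$ as $\alpha\uparrow1/2$.
\begin{enumerate}
\item The minimal lift $\cL_{\alpha,p}(X)$ converges to the Stratonovich lift of $X$.
\item If $p=4$, the solution of Chen's relation with least $W^{2\alpha}_2$-norm converges to the It\^o lift of $X$.
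\end{enumerate}
\end{corollary}

\begin{proof}
Take $\Phi(x,y)=|y|^q$, so that $\bar\Phi(\sigma,\cdot)$ is strictly convex. For (1) let $E=\g_2$. By time reversal, $\WW_{0,1}$ and its transpose have the same law. Hence $\bar\Phi(\sigma,c)=\bar\Phi(\sigma,-c)$ for $c\in\g_2$, and $c(\sigma)=0$. For (2) let $E=\R^{d\times d}$. Then $c(\sigma)=-\E[\sigma\WW_{0,1}\sigma^\top]=-\frac12\sigma\sigma^\top$.
\end{proof}

\begin{remark}
By Lyons' continuity theorem, the solutions of~\eqref{eq:rde} driven by these minimizers converge almost surely to the solutions driven by the Stratonovich and It\^o lifts, for $V\in C^3_b$. Lifts with an area anomaly are selected in the same way: for $C\in\g_2$, $p=4$ and $E=\g_2$, the cost $\Phi(x,y)=\big|y-|x|^2C\big|^2$ gives $c(\sigma)=|\sigma|^2C$.
\end{remark}

\section{Optimal extension with respect to variation norms}\label{sec:variation}

A step-$2$ lift is determined by its areas $\frac12(\XX^{ij}-\XX^{ji})$, $i<j$, and each of them can be changed by an arbitrary real path. We minimize the variation of each area separately.

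\subsection{An exactly solvable problem}

Let $D$ be a finite set with $\{0,1\}\subset D\subset[0,1]$. In this subsection and the next, all intervals have their endpoints in $D$. For a real function $A$ on these intervals, let
\[
 V^D(A):=\max_P\sum_{I\in P}|A_I|,\qquad U^\pm(J):=\max_P\sum_{I\in P}\pm A_I,\qquad S(J):=\tfrac12\big(U^+(J)+U^-(J)\big).
\]
Here $P$ runs through the partitions of $[0,1]$ and of $J$, respectively.

\begin{lemma}\label{lem:exact}
The minimum of $V^D(A+f)$ over all $f\colon D\to\R$ equals $S([0,1])$. It is attained by $g_t:=\frac12(U^-([0,t])-U^+([0,t]))$. Every minimizer $f$ satisfies
\begin{equation}\label{eq:defect}
 |f_{0,t}-g_t|\le S([0,1])-S([0,t])-S([t,1]),\qquad t\in D.
\end{equation}
\end{lemma}

\begin{proof}
Since $\pm A_{s,t}\le U^\pm([0,t])-U^\pm([0,s])$, we have $|A_{s,t}+g_{s,t}|\le S([0,t])-S([0,s])$. Hence $V^D(A+g)\le S([0,1])$. Conversely, for any $f$, the variation of $A+f$ on $J$ is at least
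\[
 \max\big(U^+(J)+f_J,\,U^-(J)-f_J\big)=S(J)+\big|f_J-\tfrac12(U^-(J)-U^+(J))\big|.
\]
Apply this to $[0,1]$, and then to $[0,t]$ and $[t,1]$.
\end{proof}

Suppose that $A$ is the area of a lift of a planar path $X$. Then the set of competitors $A+f$ depends only on the points $X_t$, $t\in D$. By Chen's relation, $A_{0,1}-\sum_{I\in P}A_I$ is the signed area of the polygon inscribed in $X$ along $P$. So every minimizer assigns to $[0,1]$ the midpoint between the largest and the smallest of these polygonal areas.

\subsection{Example: the area of fractional Brownian motion}

\begin{theorem}\label{thm:fbm}
Let $A$ be the canonical area of a planar fractional Brownian motion $X$ with $1/4<H<1/2$, and let $D_n=\{0,\frac1n,\dots,1\}$. Almost surely, for every choice of minimizers $f^n$ of $V^{D_n}(A+f)$, we have $\max_{t\in D_n}|f^n_{0,t}|\to0$.
\end{theorem}

\begin{proof}
Since $H>1/4$, we can choose $\gamma<H$ and $\varrho>(H+\frac12)^{-1}$ with $\beta:=\gamma+1/\varrho-1>0$. The H\"older norm $\|X\|_\gamma$ has all moments. The Cameron--Martin space $\mathcal H$ embeds into the paths of finite $\varrho$-variation~\cite{FV06}. The derivative of $A_{s,t}$ in a direction $\ell\in\mathcal H$ is the Young integral $\int_s^t(X_u-\frac12(X_s+X_t))\wedge\mathrm d\ell_u$, see \cite[Chapter~15]{FV}. By the inequalities of Young and H\"older, the Malliavin derivative of $\sum_{I\in P}A_I$ therefore has $\mathcal H$-norm $O(\|X\|_\gamma\max_{I\in P}|I|^\beta)$.

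Let $h_n$ be the largest length of an interval $I$ with $U^+(I)=A_I$ or $U^-(I)=-A_I$. Every interval of a maximizing partition is of this kind. Now $U^\pm(J)$ is a finite maximum of Malliavin smooth random variables, so its derivative is that of a maximizing sum. The Gaussian Poincar\'e inequality in $L^k$ \cite{Pi} bounds $\|F-\E F\|_{L^k}$ by a constant times the $L^k(\Omega;\mathcal H)$-norm of the derivative of $F$. Thus, for every $k\ge2$,
\begin{equation}\label{eq:poincare}
 \|U^\pm(J)-\E U^\pm(J)\|_{L^k}\lesssim\|h_n^\beta\|_{L^{2k}}\le1,
\end{equation}
uniformly in $n$ and $J$.

Group the grid cells of $J$ into adjacent pairs $I,I'$, and merge a pair whenever this increases the sum. The gain is $(\pm\frac12X_I\wedge X_{I'})_+$, and $\E A_I=0$. Hence $\E U^\pm(J)\gtrsim n^{1-2H}|J|$ if $|J|\ge2/n$. By~\eqref{eq:poincare}, Markov's inequality and a union bound over $J$,
\[
 \P\big(h_n>n^{H-1/2}\big)\lesssim n^{2-k(1/2-H)}\qquad\text{for every }k.
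\]
Inserting this into~\eqref{eq:poincare} improves its right-hand side to $O(n^{-\beta(1/2-H)})$.

Reflecting one coordinate of $X$ shows that $\E U^+(J)=\E U^-(J)$. Taking $k$ large, we conclude from the Borel--Cantelli lemma that almost surely $h_n\to0$ and $\max_t|g_t|\to0$. Finally, inserting the point $t$ into a maximizing partition of $[0,1]$ changes the sum by the area of a triangle of diameter at most $\|X\|_\gamma h_n^\gamma$. So the right-hand side of~\eqref{eq:defect} also tends to zero, uniformly in $t$.
\end{proof}

\subsection{Example: the Stratonovich lift of a diffusion}

We return to continuous time. Let $\mathrm dX=b(X)\dd t+\sigma(X)\dd W$, where $b$ and $\sigma$ are smooth and bounded with all derivatives, and $a=\sigma\sigma^\top$ is uniformly positive definite. Fix $i<j$. Let $Z=\frac12(\XX^{ij}-\XX^{ji})$ be the Stratonovich area, and put $\rho_t:=(a^{ii}a^{jj}-(a^{ij})^2)^{1/2}(X_t)$.

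\begin{theorem}\label{thm:variation}
Almost surely, as $q\downarrow1$,
\[
 \inf_fV_q(Z+f)=\frac{1+o(1)}\pi\,\log\Big(\frac1{q-1}\Big)\int_0^1\rho_t\dd t,
\]
where the infimum is taken over all real paths. Moreover, whenever $V_q(Z+f^q)-\inf_fV_q(Z+f)\to0$, we have $V_{r/2}(f^q)\to0$ for every $r>2$. In particular, lifts of $X$ all of whose areas are asymptotically minimal in this sense converge to the Stratonovich lift in $r$-variation.
\end{theorem}

The main work concerns the L\'evy area $A$ of a planar Brownian motion. The areas of intervals with disjoint interiors are independent, and $A_I/|I|$ has the density $1/\cosh(\pi x)$~\cite{Le}. We write $q=1+\delta$ and set
\[
 \Lambda:=\frac1\pi\log\frac1\delta,\quad L:=\Lambda^{1/8},\quad K:=\Lambda^{3/8},\quad M:=\exp\Big(\frac1{\delta\Lambda}\Big),\quad m:=[\Lambda],\quad\ell:=e^{-\sqrt m}.
\]
The exponents are chosen so that $L^2/K\to0$ and $K^2/\Lambda\to0$. Positive powers of $\ell$ and of $\delta$ decay faster than any power of $1/\Lambda$. All assertions of the next four lemmas hold almost surely for all sufficiently small $\delta$. Constants in pathwise estimates may be random. The terms $o(1)$ tend to zero with $\delta$, uniformly in all intervals, partitions and paths $f$. An interval is called \emph{exceptional} if $|A_I|>(\Lambda+L)|I|$.

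\begin{lemma}\label{lem:taylor}
\begin{enumerate}
\item For all intervals, $|A_I|\lesssim|I|\log(2/|I|)$.
\item In any partition, the sum of $|A_I|^q$ over the exceptional intervals is $o(1)$. In particular, $V_q(A)\le2\Lambda$.
\item For either sign, every interval $J$ with $|J|\ge e^{-1/\delta}$ has a partition $P$ into at most $M$ intervals such that $\pm\sum_{I\in P}A_I\ge(\Lambda-L)|J|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We let the Brownian motion run on $[0,2]$. For $0\le j<2^n$, let $T_{n,j}$ be the supremum of $|A_{s,t}|/(t-s)$ over $2^ns\in[j,j+1]$ and $2^n(t-s)\in[\frac12,1]$. It has the law of $T:=T_{0,0}$. On the range defining $T$, the $1/4$-H\"older constant of $(s,t)\mapsto A_{s,t}/(t-s)$ has an exponential moment, by Chen's relation and \cite[Corollary~13.14]{FV}. So it exceeds $x^2$ with probability $O(e^{-cx^2})$. A union bound over a grid of mesh $x^{-8}$ gives
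\[
 \P(T>x)\lesssim x^{16}e^{-\pi x},\qquad x\ge2.
\]
Hence $\max_jT_{n,j}\le n$ for large $n$, which proves (1).

Put $\delta_m:=e^{-\pi(m+1)}\le\delta$. A partition contains at most three intervals from the range of any one $T_{n,j}$. For all $\Lambda\in[m,m+1)$, the sum in (2) is therefore at most
\[
 3\sum_{n,j}2^{-n(1+\delta_m)}\,T_{n,j}^2\,\one_{\{T_{n,j}>m+m^{1/8}\}}.
\]
This has expectation $O(m^{18}e^{-\pi m^{1/8}})$, which is summable in $m$. This proves (2).

By symmetry, it suffices to prove (3) for the positive sign. Let $x:=m-\frac12m^{1/8}$ and $k:=\lceil e^{4\pi m}\rceil$. Writing $J_1,\dots,J_k$ for the division of $J$ into equal parts, define
\[
 Y_0(J):=\frac{A_J}{|J|},\qquad\bar Y_n(J):=\frac1k\sum_{i=1}^kY_n(J_i),\qquad Y_{n+1}(J):=\max\big(Y_0(J),\bar Y_n(J)\big).
\]
Their laws do not depend on $J$. Moreover, $|J|\bar Y_n(J)=\sum_{I\in P}A_I$ for some partition $P$ of $J$ with at most $k^{n+1}$ intervals. The variance of the maximum of two random variables is at most the sum of their variances. Since $\operatorname{Var}Y_0=1/4$, induction gives $\operatorname{Var}Y_n\le1/2$. Thus $y_n:=\E Y_n\ge0$ satisfies
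\[
 \big|y_{n+1}-y_n-\E(Y_0-y_n)_+\big|\le k^{-1/2}.
\]
As long as $y_n\le x$, it follows that $ce^{-\pi x}\le y_{n+1}-y_n\le1$. So we can fix $n\lesssim me^{\pi x}$ with $x\le y_n\le x+1$.

Since $Y_n\ge Y_0$ and $\E Y_n^2\lesssim m^2$, Taylor's formula gives $\E e^{-\lambda Y_n}\le\exp(-\lambda x+C\lambda^2m^2)$ for $0\le\lambda\le1$. Hence $\P(\bar Y_n<x-1)\le\exp(-ck/m^2)$. There are at most $2e^{2/\delta_m}$ dyadic intervals of length at least $e^{-2/\delta_m}$. By the Borel--Cantelli lemma, for large $m$ all of them satisfy $\bar Y_n\ge x-1$.

An interval $J$ as in (3) is the union of at most $2k$ such dyadic intervals, with a common length in $(|J|/(2k),|J|/k]$, and two end pieces of length at most $|J|/k$. By (1), the end pieces have areas $O(|J|/(k\delta_m))=o(1)|J|$. We obtain a partition with $\sum A_I\ge(x-2)|J|\ge(\Lambda-L)|J|$. It has at most $2k^{n+2}+2=\exp(O(m^2e^{\pi x}))\le M$ intervals.
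\end{proof}

We now imitate Lemma~\ref{lem:exact}, counting only the excess over the level $\Lambda-K$. Define
\[
 R^\pm(I):=\Big(|I|^\delta\min\big(\pm A_I,(\Lambda+L)|I|\big)-(\Lambda-K)|I|\Big)_+\one_{\{|I|\le\ell\}},\qquad
 U^\pm(J):=\sup_P\sum_{I\in P}R^\pm(I),
\]
where $P$ runs through all partitions of $J$. With $w:=(\Lambda-K)/(\Lambda+L)$ and $h:=w^{1/\delta}$ we have
\begin{equation}\label{eq:reward}
 0\le R^\pm(I)\le(K+L)|I|,\qquad R^\pm(I)>0\ \Longrightarrow\ |I|^\delta>w,\ \text{ that is, }|I|>h.
\end{equation}

\begin{lemma}\label{lem:concentration}
There are deterministic numbers $u=u(\delta)\in[0,K+L]$ such that $\big|U^\pm(J)-u|J|\big|\le\ell^{1/6}$ for all intervals $J$ and both signs.
\end{lemma}

\begin{proof}
Divide $[0,1]$ into $k:=\lceil\ell^{-1/2}\rceil$ equal blocks, and put $u:=k\,\E U^+([0,1/k])$. By reflection, $U^-$ gives the same number. Only intervals of length at most $\ell$ contribute to $U^\pm$. By~\eqref{eq:reward}, $U^\pm(J)$ therefore differs from the sum of $U^\pm$ over the blocks contained in $J$ by at most $2K(2/k+(k+1)\ell)\lesssim K\ell^{1/2}$.

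For each sign, the block values are independent, identically distributed and bounded by $2K/k$. By Hoeffding's inequality, a given partial sum deviates from its mean by more than $\ell^{1/5}$ with probability at most $2\exp(-\ell^{-1/10}/(2K^2))$. This remains summable in $m$ after a union bound over the partial sums and over a grid of values $\Lambda\in[m,m+1)$ of mesh $\ell$.

The derivative of $|I|^\delta$ with respect to $\Lambda$ is bounded by $\pi/e$. So $R^\pm(I)/|I|$, $U^\pm(J)$ and $u$ are Lipschitz functions of $\Lambda\in[m,m+1)$, with constant $O(m)$. The estimate thus extends from the grid to all $\Lambda$.
\end{proof}

Put $\Gamma:=\Lambda-K+u$, so that $\Lambda-K\le\Gamma\le\Lambda+L$. The next two lemmas show that $\Gamma$ is the least $q$-variation, up to an additive error $o(1)$.

\begin{lemma}\label{lem:upper}
There are paths $g$ and $\omega$ such that, for all intervals $I$,
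\[
 |g_I|+\tfrac\Lambda2|I|\le\omega_I\le(\Gamma+o(1))|I|+\ell^{1/7},\qquad
 |A_I+g_I|^q\le\omega_I+2|A_I|^q\one_{\{I\text{ exceptional}\}}.
\]
\end{lemma}

\begin{proof}
The functions $U^\pm_t:=U^\pm([0,t])$ are nondecreasing, and their increments satisfy $U^\pm_I\ge R^\pm(I)$. They are also continuous. Indeed, if $0<t'-t<h$, then in a partition of $[0,t']$ at most one interval with $R^\pm>0$ extends beyond $t$, and cutting it at $t$ changes $R^\pm$ by an amount which tends to zero uniformly with $t'-t$. Put $\lambda:=q(3\Lambda)^\delta$ and
\[
 g:=\tfrac12(U^--U^+),\qquad S:=\tfrac12(U^++U^-),\qquad\omega_t:=\lambda\big((\Lambda-K)t+(2-w)S_t\big).
\]
Then $|g_I|\le S_I\le u|I|+2\ell^{1/6}$. Since $(\lambda-1)\Lambda\to0$ and $(1-w)u\le(K+L)^2/\Lambda\to0$, the bounds on $\omega_I$ follow.

If $I$ is exceptional, then $|A_I+g_I|^q\le2^\delta(|A_I|^q+|g_I|^q)\le2|A_I|^q+\lambda|g_I|$, as required. Now let $I$ not be exceptional. By symmetry we may assume that $y:=A_I+g_I\ge0$. We have
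\[
 |I|^\delta(A_I)_+\le(\Lambda-K)|I|+R^+(I).
\]
For $|I|\le\ell$ this holds by definition, and for $|I|>\ell$ it holds because $|A_I|\lesssim\sqrt\Lambda\,|I|$ by Lemma~\ref{lem:taylor}(1). If $g_I\ge0$, the mean value theorem gives
\[
 y^q\le\lambda\big(|I|^\delta(A_I)_++g_I\big)\le\lambda\big((\Lambda-K)|I|+U^+_I+g_I\big)=\lambda\big((\Lambda-K)|I|+S_I\big).
\]
If $g_I<0$, then $y\le A_I$, and so $y^q\le\lambda|I|^\delta y$. When $R^+(I)=0$, this is at most $\lambda(\Lambda-K)|I|$. When $R^+(I)>0$, we have $|I|^\delta>w$, and hence
\[
 |I|^\delta y\le(\Lambda-K)|I|+U^+_I+wg_I=(\Lambda-K)|I|+S_I+(1-w)|g_I|.
\]
In every case $y^q\le\omega_I$.
\end{proof}

\begin{lemma}\label{lem:lower}
For every interval $J$ and every path $f$,
\[
 V_q(A+f;J)\ge(\Gamma-o(1))|J|+\tfrac12|f_J|-\ell^{1/7}.
\]
\end{lemma}

\begin{proof}
Abbreviate $V(I):=V_q(A+f;I)$, which is superadditive in $I$. Lemma~\ref{lem:taylor}(3), used with the sign of $f_I$, and H\"older's inequality give
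\begin{equation}\label{eq:fill}
 V(I)\ge e^{-1/\Lambda}\big((\Lambda-L)|I|+|f_I|\big)^q\qquad\text{if }|I|\ge e^{-1/\delta},
\end{equation}
since $M^{-\delta}=e^{-1/\Lambda}$. For $I=[0,1]$ and $f=g$, Lemmas~\ref{lem:taylor}(2) and~\ref{lem:upper} now yield $\Gamma\ge\Lambda-L-2$. Hence
\begin{equation}\label{eq:u}
 u\ge K-2L.
\end{equation}

Put $\tau:=h/M$ and $w':=we^{-2/\Lambda}$. Then $\tau\ge e^{-1/\delta}$ and $1-w'\le2K/\Lambda$. We claim that, for all $I$,
\begin{equation}\label{eq:crude}
 V(I)\ge w'\big((\Lambda-L)|I|+|f_I|\big)-\tau\delta^{-2}.
\end{equation}
For $|I|\ge\tau$ this follows from~\eqref{eq:fill}, because $e^{-1/\Lambda}\tau^\delta=w'$. For $|I|<\tau$, apply the inequality $x^q\ge\tau^\delta x-\tau$ to $x=|A_I+f_I|$, and note that $|A_I|\lesssim\tau/\delta$ by Lemma~\ref{lem:taylor}(1).

By symmetry we may assume that $f_J\ge0$. We may also assume that $V(J)\le(\Lambda+L)|J|+f_J$, since otherwise there is nothing to prove. By Lemma~\ref{lem:concentration} there is a family $P_1$ of non-overlapping subintervals of $J$ with $R^+(I)>0$ and $\sum_{I\in P_1}R^+(I)\ge u|J|-2\ell^{1/6}$. Let $P_2$ be the family of gaps which $P_1$ leaves in $J$. By~\eqref{eq:reward}, the partition $P=P_1\cup P_2$ has at most $3/h$ intervals. So the error terms in~\eqref{eq:crude} add up to at most $3/(M\delta^2)\le\ell$ over $P$. Summing~\eqref{eq:crude} over $P$, and using the assumed bound on $V(J)$, we get
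\begin{equation}\label{eq:tv}
 \sum_{I\in P}|f_I|\lesssim K|J|+f_J+\ell.
\end{equation}
Moreover, \eqref{eq:reward} and~\eqref{eq:u} show that the gaps are short:
\begin{equation}\label{eq:gaps}
 \sum_{I\in P_2}|I|\le\frac{3L|J|+2\ell^{1/6}}K.
\end{equation}

For $I\in P_1$ we apply the inequality $x^q\ge x-\delta$ to $x=|A_I+f_I|/|I|$ and obtain
\[
 V(I)\ge|I|^\delta(A_I+f_I)-\delta|I|\ge(\Lambda-K-\delta)|I|+R^+(I)+f_I-(1-w')|f_I|.
\]
For $I\in P_2$, \eqref{eq:crude} and $w'(\Lambda-L)\ge\Lambda-K-3L$ give
\[
 V(I)\ge(\Lambda-K-3L)|I|+f_I-(1-w')|f_I|-\tau\delta^{-2}.
\]
Adding these inequalities and inserting~\eqref{eq:tv} and~\eqref{eq:gaps}, we arrive at
\[
 V(J)\ge\Big(\Gamma-\delta-\frac{9L^2}K-\frac{CK^2}\Lambda\Big)|J|+\Big(1-\frac{CK}\Lambda\Big)f_J-C\ell^{1/6}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variation}]
\emph{Step 1: comparison with Brownian motion.} Orthonormalize the rows $\sigma^i,\sigma^j$ of $\sigma$ to obtain a smooth matrix $O$ with two rows. Then $\sigma^i\wedge\sigma^j=\rho_t\,O^1\wedge O^2$ at the point $X_t$, and $B:=\int O(X)\dd W$ is a planar Brownian motion. Let $A$ be its L\'evy area. The pair $(X,B)$ solves a stochastic differential equation with smooth coefficients, so it is a rough path controlled by $W$. Hence, almost surely,
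\[
 \XX_{s,t}=\sigma(X_s)\WW_{s,t}\sigma(X_s)^\top+\mathcal O(|t-s|^{5/4})
\]
uniformly in $(s,t)$, and likewise for $B$; see \cite[Chapters~4, 5 and~9]{FH}. It follows that $|Z_{s,t}-\rho_sA_{s,t}|\lesssim|t-s|^{5/4}$. The path $\rho$ is strictly positive and $1/4$-H\"older.

Let $k:=\lceil\ell^{-1/14}\rceil$, and let $Q_0$ be the partition of $[0,1]$ into $k$ equal intervals. Then $k\ell^{1/7}\to0$, and $k$ grows faster than any power of $\Lambda$. With $\rho(J):=\min_J\rho$ we have
\begin{equation}\label{eq:freeze}
 |Z_I-\rho(J)A_I|\lesssim k^{-1/4}\big(|A_I|+|I|\big)\qquad\text{if }I\subset J\text{ and }|J|\le1/k.
\end{equation}
Below we use $(x+y)^q\le2^\delta(x^q+y^q)$, and the fact that factors such as $C^{\pm\delta}$ and $(C\Lambda)^\delta$ equal $1+o(1/\Lambda)$.

\emph{Step 2: upper bound.} Take $f:=\int_0^\cdot\rho\dd g$, with $g$ and $\omega$ from Lemma~\ref{lem:upper}. If $|I|\le1/k$, then
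\[
 |Z_I+f_I|\le\rho(I)|A_I+g_I|+Ck^{-1/4}\big(|A_I|+\omega_I\big).
\]
If $|I|>1/k$, then $|Z_I|\lesssim\sqrt\Lambda\,|I|$ by Lemma~\ref{lem:taylor}(1), and therefore $|Z_I+f_I|\le\int_I\rho\dd\omega$. Sum the $q$-th powers over a partition, using Lemmas~\ref{lem:taylor}(2) and~\ref{lem:upper}. This gives
\[
 V_q(Z+f)\le\int_0^1\rho\dd\omega+o(1)\le\Gamma\int_0^1\rho_t\dd t+o(1),
\]
where the last step uses the upper bound for $\omega$ on the intervals of $Q_0$.

\emph{Step 3: lower bound.} Let $f$ be any path and let $Q$ be a partition of $[0,1]$ with at most $k$ intervals. The common refinement $Q'$ of $Q$ and $Q_0$ has at most $2k$ intervals. By~\eqref{eq:freeze} and $V_q(A)\le2\Lambda$,
\[
 2^\delta V_q(Z+f)+o(1)\ge\sum_{J\in Q'}\rho(J)^q\,V_q\big(A+f/\rho(J);J\big).
\]
Lemma~\ref{lem:lower} turns this into
\begin{equation}\label{eq:stability}
 V_q(Z+f)\ge\Gamma\int_0^1\rho_t\dd t+\frac13\sum_{J\in Q}|f_J|-o(1).
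\end{equation}
Thus the infimum equals $\Gamma\int_0^1\rho_t\dd t+o(1)$. Since $\Gamma/\Lambda\to1$, the first assertion follows.

\emph{Step 4: convergence.} Let $f^q$ be asymptotic minimizers. By~\eqref{eq:stability}, $\sum_{J\in Q}|f^q_J|\to0$ uniformly over the partitions $Q$ with at most $k$ intervals. Moreover, $V_q(f^q)\le2V_q(Z+f^q)+2V_q(Z)\lesssim\Lambda$. Fix $r>2$ and consider an arbitrary partition. The intervals with $|f^q_I|\le k^{-1/4}$ contribute at most $C\Lambda k^{-(r/2-q)/4}=o(1)$ to $\sum|f^q_I|^{r/2}$. There are at most $C\Lambda k^{1/2}\le k/3$ other intervals. They belong to a partition with at most $k$ intervals, so they also contribute $o(1)$.
\end{proof}

\section{Discussion: scope of the selection principles}\label{sec:discussion}

The results single out the threshold of Young integration as the regularity at which optimization recovers stochastic integration. Below it, the minimal Sobolev lift exists and is described by Theorem~\ref{thm:balanced}, but it differs from the canonical lift. At the threshold, two quite different criteria lead to the Stratonovich lift. The Sobolev energy is governed by typical increments, and the $q$-variation by atypically large ones. For fractional Brownian motion with $1/4<H<1/2$, it is again the threshold exponent that selects the canonical area, and not the Sobolev regularity of the process itself.

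Some questions are not settled here. For $\alpha<1/3$ we minimize one level at a time. We make no claim about the simultaneous minimization of all levels, or about the exponents $1/\alpha\in\{3,4,\dots\}$. Theorem~\ref{thm:fbm} gives uniform convergence of the area, but does not address the third level, which is needed for $H\le1/3$. Theorem~\ref{thm:variation} is stated for asymptotic minimizers, because we have not shown that the infimum is attained by a continuous path. Its proof uses the H\"older continuity and non-degeneracy of the volatility, and so, unlike Theorem~\ref{thm:sobolev}, it does not cover general It\^o processes.

\end{document}
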